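\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm I}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\newcommand{\mx}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rank}{rank}

\title{Lines and conics on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
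We find, for every $n$, the largest number of lines on a smooth complex
Enriques surface of degree $2n$ (Theorem~\ref{th.lines}), and we show that the
largest number of conics on a smooth Enriques surface is $30$
(Theorem~\ref{th.conics}). For $n>90d^2$, we decide exactly when the
Rams--Sch\"utt bound of twelve curves is attained by smooth rational curves of
degree~$d$ (Theorem~\ref{th.d}).
\end{abstract}

\maketitle

\section{Introduction}

How many lines a surface of a given type and degree can contain is a classical
question. For smooth complex $K3$ surfaces it was answered by
Degtyarev~\cite{Deg}, who found that the maximum is eventually a periodic
function of the degree. For rational curves of any fixed degree~$d$ on $K3$
surfaces of high degree there is Miyaoka's bound of $24$ curves~\cite{Mi}. Its
sharpness was studied by Rams and Sch\"utt~\cite{RS24,RSc}, and the count of
smooth curves was completed by Degtyarev and Rams~\cite{DR}.

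The other minimal surfaces of Kodaira dimension zero that carry rational curves
are the Enriques surfaces. An Enriques surface of \emph{degree} $2n$ is a pair
$(S,h)$ with $h$ very ample and $h^2=2n$; necessarily $n\ge5$. Let
\[
\mx(2n,d):=\max_{(S,h)}\#\{\text{smooth rational curves $c\subset S$ with $h\cdot c=d$}\}.
\]
Rams and Sch\"utt \cite[Theorem~1.1]{RS12} proved that, for $n>6d^2$, there are
at most twelve rational curves of degree up to~$d$, smooth or not. In particular,
\begin{equation}\label{eq.RS}
\mx(2n,d)\le12\quad\text{for}\quad n>6d^2.
\end{equation}
They constructed twelve smooth curves when $d\ge3$ divides $n\ge9$, and twelve
singular ones when $d\ge6$ is even and $n\ge3d$ \cite[Proposition~1.2]{RS12}.
They singled out lines and conics as more delicate and left these cases open. We
settle the case of lines in all degrees.

\begin{theorem}[see \S\ref{proof.lines}]\label{th.lines}
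The maximal number of lines on a smooth complex Enriques surface of degree $2n$ is
\begin{itemize}
\item $12$, if $n=5$, $6$, or $7$;
\item $9$, if $n\ge8$ is divisible by $3$ but not by $5$;
\item $10$, for all other $n\ge8$.
\end{itemize}
\end{theorem}

For conics (always irreducible) we obtain the sharp bound that is uniform in the
degree. The extremal configuration is due to Mukai and Ohashi \cite[\S2.2]{MO};
our contribution is the inequality.

\begin{theorem}[see \S\ref{proof.conics}]\label{th.conics}
A smooth complex Enriques surface in a projective space contains at most $30$
conics. This number is attained in degree~$10$ and in no other degree.
\end{theorem}

\begin{theorem}[see \S\ref{proof.d}]\label{th.d}
Let $d\ge2$ and $n>90d^2$.
\begin{enumerate}
\item If $d=2$, then $\mx(2n,2)=12$ when $n\equiv2\bmod3$ or $n\equiv2\bmod4$.
For the other values of~$n$, it is $11$ if $n$ is even and $10$ if $n$ is odd.
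\item If $d\ge3$, then $\mx(2n,d)=12$ if and only if $-n$ is a sum of two squares
modulo~$d$. Otherwise $\mx(2n,d)\le10$, with equality if $-n$ is a sum of three
squares modulo~$d$, which is always the case if $8\nmid d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\nu_q$ be the $q$-adic valuation. For odd~$d$, the condition on two squares
says that, for each prime $q\equiv3\bmod4$, the number $\nu_q(n)$ is even or at
least $\nu_q(d)$. The same condition takes part in the criterion for $22$ curves
on a $K3$ surface in \cite[Theorem~1.1]{DR}.
\end{remark}

The arithmetic conditions disappear once singular curves are admitted.

\begin{corollary}[see \S\ref{proof.d}]\label{cor.sing}
For all $d\ge3$ and $n>6d^2$, the maximal number of irreducible rational curves
of degree~$d$ on a complex Enriques surface of degree $2n$ is~$12$.
\end{corollary}

The proofs combine three tools. First, by the Hodge index theorem, few curves of
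low degree lie outside the fibers of an elliptic pencil of low degree; this
principle comes from \cite{Deg,RS24}, and we use it in the form found
in~\cite{DR}. Second, the polarization defines a vector in the lattice $E_8$
attached to the pencil, and the norm of this vector controls~$n$. Third, each
curve defines a root in a Euclidean space of dimension at most~$10$ coming from
the $K3$ cover. This is a version of Nikulin's root invariant~\cite{Ni}, and the
resulting estimates are akin to the height computations in \cite[\S7]{RS12}. No
computer calculations are needed.

These tools are set up in \S\ref{S.prelim}. Lines in the fibers of a pencil are
counted in \S\ref{S.vertical}, and all other configurations of lines are treated
in \S\ref{S.cycles}. In \S\ref{S.small} we construct the extremal surfaces of
small degree, and \S\ref{S.d} deals with $d>1$. The theorems are proved in
\S\ref{S.proof}.

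\begin{remark}
We work over $\mathbb C$ throughout. We do not determine $\mx(2n,2)$ for
$6\le n\le360$. In Theorem~\ref{th.d}, if $8\mid d$ and $-n$ is not a sum of
three squares modulo~$d$, we prove only the upper bound~$10$.
\end{remark}

\section{Preliminaries}\label{S.prelim}

Root lattices are positive definite, and the \emph{norm} of a vector~$x$ is
$|x|^2$. We refer to \cite[Chapter~4]{CS} for their coordinates and the norms of
their dual vectors, and to \cite{OS} for the root sublattices of~$E_8$. Those of
rank~$8$ are
\begin{equation}\label{eq.rank8}
\begin{gathered}
E_8,\ D_8,\ A_8,\ E_7+A_1,\ E_6+A_2,\ A_7+A_1,\ D_6+2A_1,\ D_5+A_3,\\
2D_4,\ D_4+4A_1,\ A_5+A_2+A_1,\ 2A_4,\ 2A_3+2A_1,\ 4A_2,\ 8A_1.
\end{gathered}
\end{equation}
The \emph{Weyl vector} $\rho$ of a root lattice~$T$ has product~$1$ with each
simple root. One has $2\rho\in T$, and $|\rho|^2=p(p+1)(p+2)/12$, $14$, $30$ for
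$A_p$, $D_4$, $D_5$, respectively.

\subsection{Enriques surfaces and their pencils}
Let $S$ be an Enriques surface, $\pi\colon X\to S$ its $K3$ cover, and
$L:=\Num(S)$, an even unimodular lattice of signature $(1,9)$. Smooth rational
curves are called \emph{$(-2)$-curves}. The \emph{graph} of a set of such curves
has $c\cdot c'$ edges between $c$ and~$c'$. For $h^2>0$, let $\phi(h)$ be the
minimum of $|h\cdot e|$ over the nonzero isotropic $e\in L$. We use the following
facts; see \cite{BHPV,CD} and \cite[\S2]{RS12}.

\begin{enumerate}
\item[(E1)] A class $h$ in the positive cone is very ample if and only if
$\phi(h)\ge3$ and $h\cdot c>0$ for all $(-2)$-curves~$c$. One has
$\phi(h)^2\le h^2$. If $\phi(h)^2=h^2=16$, then $h\in2L$
\cite[Proposition~1.4]{KL}. If $h$ is ample, an isotropic class of degree
$\phi(h)$ is primitive and nef.
\item[(E2)] A primitive nef isotropic class~$f$ defines an elliptic
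\emph{pencil} with fibers of class~$2f$. All fibers are \emph{simple}
(non-multiple) except two, $2F_1$ and~$2F_2$. The \emph{half-fibers} $F_i$ are of
type $\I_p$, $p\ge0$, and $K_S\sim F_1-F_2$. The Euler numbers of the fibers add
up to~$12$. A set of $(-2)$-curves whose graph is an affine Dynkin diagram is the
support of a fiber of a pencil. This fiber is double if and only if its preimage
in $X$ is connected.
\item[(E3)] Let $J$ be a rational elliptic surface with a section, and let
$J_{t_1}$, $J_{t_2}$ be fibers that are smooth or multiplicative. If $J_{t_i}$ is
smooth, choose a point $\xi_i\in J_{t_i}$ of order~$2$. The corresponding
logarithmic transform is an Enriques surface with a pencil whose Jacobian is~$J$.
It has the same fiber types as~$J$, the double fibers lie over $t_1,t_2$, and a
smooth half-fiber is $J_{t_i}/\la\xi_i\ra$ (see \cite[Chapter~V]{CD}).
\end{enumerate}
We apply (E3) to surfaces with singular fibers $4\I_3$, $2\I_5+2\I_1$,
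$2\I_4+2\I_2$, $6\I_2$, and $5\I_2+2\I_1$, all of which exist by~\cite{Pe}.

\subsection{The polarization seen from a pencil}
Fix a pencil~$f$. A curve $c$ is \emph{vertical} if $c\cdot f=0$ and
\emph{horizontal} otherwise. The lattice $E:=f^\perp/\Z f$, with the form
$\la a,b\ra:=-a\cdot b$, is isomorphic to~$E_8$. Let $h\in L$ satisfy $h^2=2n$
and $m:=h\cdot f>0$. For $c\in L$, put $x:=c\cdot f$ and let $u(c)\in E$ be the
class of $mc-xh$. Then, for $r\in f^\perp$,
\begin{equation}\label{eq.u}
|u(c)|^2=2mx\,(h\cdot c)-m^2c^2-2nx^2,\qquad
\la u(c),r\ra=x\,(h\cdot r)-m\,(c\cdot r).
\end{equation}
In particular, fix $g\in L$ with $g\cdot f=1$ and let $w:=u(g)$. Then
\begin{equation}\label{eq.w}
-n\equiv\tfrac12|w|^2\bmod m,\qquad h\cdot r=\la w,r\ra+m\,(g\cdot r).
\end{equation}
Conversely, every $w\in E$ and every $n$ satisfying the congruence
in~\eqref{eq.w} come from a class $h$ with $h\cdot f=m$. Indeed, subtract a lift
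of $w$ from $mg$, and note that adding $f$ to $h$ increases $n$ by~$m$.

The first assertion below is the Gram determinant estimate of \cite[\S2]{DR}.

\begin{lemma}\label{lem.Hodge}
In the notation above, the following statements hold.
\begin{enumerate}
\item A horizontal $(-2)$-curve of degree $d>0$ satisfies $nx^2\le m^2+mdx$. If
there is such a curve, then $n\le m(m+d)$.
\item If there are $k$ lines $\ell$ with $\ell\cdot f=1$, then $k(n-m)\le m^2$.
\item If $m\ge3$, $n>2m$, and $h$ is positive on all $(-2)$-curves, then $h$ is
very ample. If $n>m^2$, it suffices to check the vertical curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is the inequality $|u(c)|^2\ge0$. In (2), the vectors $u(\ell)$
have norm $2m^2+2m-2n$ and pairwise products at most $2m-2n$, and their sum has
nonnegative norm. In (3), an isotropic class $e$ with $e\cdot f>0$ has
$h\cdot e\ge n/m>2$ by~\eqref{eq.u}, so $\phi(h)\ge3$. A horizontal $(-2)$-curve
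with $h\cdot c\le0$ would give $n\le m^2$.
\end{proof}

\subsection{The $K3$ cover}
Let $V$ be the anti-invariant part of $\NS(X)\otimes\R$, with the intersection
form multiplied by $-\frac12$. This is a Euclidean space, and $\dim V\le10$. The
preimage of a $(-2)$-curve~$c$ consists of two disjoint curves. Their difference
$v(c)\in V$, defined up to sign, has norm~$2$. If $c\cdot c'\in\{0,1\}$, then
$\la v(c),v(c')\ra=\pm c\cdot c'$.

Thus, in a graph without multiple edges, each edge has the sign
$-\la v(c),v(c')\ra$. A cycle is \emph{odd} if the product of its signs is~$-1$.
By (E2), the odd induced cycles are exactly the half-fibers in the graph. The
next lemma is a variant of \cite[Lemma~6.1]{RS12}.

\begin{lemma}\label{lem.odd}
Let $\Gamma$ be a graph of at least ten $(-2)$-curves, without multiple edges.
Then $\Gamma$ contains a half-fiber $\I_p$, $3\le p\le9$, or $\Gamma$ is vertical
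for some pencil.
\end{lemma}

\begin{proof}
The induced cycles generate the cycle space. If none of them is odd, the vectors
$v(c)$ can be chosen so that all signs are $+1$. Then the intersection matrix of
$\Gamma$ is negative semidefinite. It is not definite, since $L$ has signature
$(1,9)$. Hence, $\Gamma$ contains an affine Dynkin diagram whose fiber class is
orthogonal to~$\Gamma$. The bound $p\le9$ follows from $\rank E=8$.
\end{proof}

\begin{lemma}\label{lem.proj}
Let $\Sigma$ be a connected graph of $(-2)$-curves, and let $c\notin\Sigma$ be a
$(-2)$-curve that meets $\Sigma$, with $c\cdot a\le1$ for $a\in\Sigma$. Let
$\bar v(c)$ be the projection of $v(c)$ to the span of $v(\Sigma)$.
\begin{enumerate}
\item If $\Sigma$ is a half-fiber $\I_p$, $p\ge3$, met by $c$ once, then the span
has dimension~$p$ and $|\bar v(c)|^2=p/4$. If two such curves meet $\Sigma$ at
vertices at distance~$j$, the product of their projections is $\pm(p-2j)/4$.
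\item If $\Sigma$ is a Dynkin diagram, then $\bar v(c)$ is a nonzero vector of
the dual root lattice. Its norm is at least $p/(p+1)$ for $A_p$ and $4/3$
for~$E_6$. If $c$ meets only one vertex, then $\pm\bar v(c)$ is the corresponding
fundamental weight.
\item If $\Sigma$ is a simple fiber $\I_6$ met by $c$ at exactly two vertices, at
distance~$j$, then $|\bar v(c)|^2=j(6-j)/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we can take for $v(\Sigma)$ the vectors
$e_1-e_2,\dots,e_{p-1}-e_p,e_p+e_1$ in~$\R^p$. Then
$\bar v(c)=\pm\frac12(1,\dots,1,-1,\dots,-1)$, with $i$ positive entries if $c$
meets the $i$-th vertex. In (2), the graph is a tree, so $v(\Sigma)$ can be
chosen to be a system of simple roots. In (3), we can take the vectors
$e_i-e_{i+1}$, $i\in\Z/6$. Their sum is zero, so the two nonzero products with
$v(c)$ are $1$ and~$-1$.
\end{proof}

\subsection{Surfaces with prescribed roots}
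Let $U$ be the hyperbolic plane and $M:=L\oplus U(2)$. Let $e,e'$ be an isotropic
basis of $U(2)$, so that $e\cdot e'=2$. A \emph{root} of $L$ or $M$ is a vector
of square $-2$. The \emph{reduction} of a vector of $M$ is its image in $L/2L$.
The following lemma is a special case of the standard description of
$(-2)$-curves by the root invariant~\cite{Ni}.

\begin{lemma}\label{lem.real}
Let $R\subset M$ be spanned by roots forming a Dynkin diagram $A_9$ or $2A_5$.
Let $\Delta$ be the set of the roots of $L$ whose class modulo $2L$ is the
reduction of a root of~$R$. Assume that $h\in L$, $h^2>0$, is not orthogonal to
any $r\in\Delta$. Then there is an Enriques surface with $\Num(S)=L$ such that
$h$ is ample, all $(-2)$-curves lie in~$\Delta$, and each $r\in\Delta$ with
$h\cdot r>0$ is effective.
\end{lemma}

\begin{proof}
Write the $K3$ lattice as $\Lambda=L\oplus L\oplus U$, with the involution
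$(a,b,t)\mapsto(b,a,-t)$ and $\pi_*(a,b,t)=a+b$. The map $(v,t)\mapsto(v,-v,2t)$
doubles the form and identifies $M^\vee$ with the anti-invariant
lattice~$\Lambda^-$. Choose a period $\omega\in M\otimes\mathbb C$ whose
orthogonal complement in $M\otimes\Q$ is $R\otimes\Q$. The lattices $A_9^\vee$
and $2A_5^\vee$ have no vectors of norm~$1$, and their vectors of norm~$2$ are
the roots of $A_9$ and $2A_5$. Hence, no root of $\Lambda^-$ is orthogonal
to~$\omega$, so $\omega$ is the period of an Enriques surface
\cite[\S VIII.21]{BHPV}. Moreover, the roots of $M$ orthogonal to $\omega$ lie
in~$R$.

If $(a,b,t)$ is a component of the preimage of a $(-2)$-curve $c=a+b$, then
$(a-b,t)$ is a root of $M$ orthogonal to~$\omega$, so $c\in\Delta$. Conversely,
let $r\in\Delta$, and let $(v,t)\in R$ be a root with $v\equiv r\bmod2L$. Then
$\bigl(\frac12(r+v),\frac12(r-v),t\bigr)$ is a root of $\NS(X)$, so $r$ or $-r$
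is effective. Finally, $\Delta$ is invariant under $-1$ and the reflections in
its elements. We can therefore change the marking so that $h$ is nef, and then it
is ample.
\end{proof}

\section{Curves in the fibers of a pencil}\label{S.vertical}

Fix $(S,h)$, a pencil $f$ with $m=h\cdot f\ge3$, and $d\ge1$. A fiber is
\emph{complete} if all its components are $(-2)$-curves of degree~$d$. The
vertical $(-2)$-curves of degree~$d$ span a root lattice $T\subset E$. They
become a system of simple roots once a component of multiplicity one is removed
from each complete fiber (or half-fiber). Hence, their number is
\begin{equation}\label{eq.count}
\rank T+\#\{\text{complete fibers}\}.
\end{equation}
The Coxeter number of a complete fiber is $2m/d$ if it is simple and $m/d$ if it
is double. Define $\lambda\in T^\vee$ by $\la\lambda,r\ra=g\cdot r$ for the
simple roots~$r$. If $\rank T=8$, then \eqref{eq.w} gives
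\begin{equation}\label{eq.rho}
w=d\rho-m\lambda,\qquad
|w|^2=d^2|\rho|^2-dm\la2\rho,\lambda\ra+m^2|\lambda|^2.
\end{equation}
If, in addition, $m$ is an odd prime and $m^2$ does not divide the determinant of
any component of~$T$, it follows that
\begin{equation}\label{eq.congr}
-2n\equiv d^2|\rho|^2\bmod m.
\end{equation}

\begin{lemma}\label{lem.two}
If $2m/d\ge5$, there are at most two complete fibers.
\end{lemma}

\begin{proof}
A complete fiber contributes at least $4$ to $\rank T$ if it is simple, and at
least $2$ if it is double. Three of them would force $T=2A_2+D_4$ or $2A_2+A_4$,
and neither is in~\eqref{eq.rank8}.
\end{proof}

\begin{proposition}\label{prop.vertical}
A pencil has at most ten vertical lines. If there are ten, their graph is one of
the following:
\begin{enumerate}
\item $2\tD_4$, with $m=3$ and $n\equiv1\bmod3$;
\item $\tA_2+\tA_5+A_1$ or $2\tA_2+2A_2$, with $m=3$ and $n\equiv2\bmod3$;
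\item $2\tA_4$, with $m=5$ and $n\equiv0\bmod5$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound follows from \eqref{eq.count} and Lemma~\ref{lem.two}. Equality
requires $\rank T=8$ and two complete fibers. The root lattice of a complete
fiber is $A_2$, $A_5$, or $D_4$ for $m=3$; it is $A_3$, $A_7$, or $D_5$ for
$m=4$; it is $A_4$ or $D_6$ for $m=5$; and it has rank at least~$5$ for $m\ge6$.
By \eqref{eq.rank8}, we are left with the graphs in the statement and with
$T=D_5+A_3$ or $2A_3+2A_1$, $m=4$.

In the last two cases, $|\rho|^2=35$ or $11$ and $4|\lambda|^2\in\Z$. Then
\eqref{eq.rho} makes $|w|^2$ odd, which is impossible. For the four listed
graphs, $|\rho|^2=28$, $20$, $8$, $20$, and \eqref{eq.congr} applies.
\end{proof}

We will use repeatedly the following observation, which is clear in coordinates.
If a vector has products $\equiv1\bmod3$ with the simple roots of $A_1$, $A_2$,
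or $A_5$, then its projection has norm at least
\begin{equation}\label{eq.mod3}
\tfrac12,\quad 2,\quad\text{or}\quad 4,\quad\text{respectively}.
\end{equation}

\begin{proposition}\label{prop.ten}
If $n\ge8$ and $n\equiv2\bmod3$, or if $n\ge15$ and $n\equiv0\bmod5$, then there
is an Enriques surface of degree $2n$ with at least ten lines.
\end{proposition}

\begin{proof}
In the first case, let $m=3$ and take a pencil with four fibers $\I_3$, two of
them double. In the second case, let $m=5$ and take a pencil with two double
fibers~$\I_5$. Remove one component from each reducible fiber, and let $T=4A_2$
or $2A_4$ be the span of the others. Then $w:=\rho-m\lambda$ lies in $T\subset E$.
By \eqref{eq.w} and \eqref{eq.congr}, there is a class $h$ of square $2n$ that
has degree~$1$ on ten fiber components and degree~$4$ on the remaining ones, if
any.

Let $c$ be a horizontal $(-2)$-curve with $h\cdot c\le0$. By \eqref{eq.u}, we
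have $c\cdot f=1$ and $|u(c)|^2\le2m^2-2n$. For $m=3$, this bound is at most~$2$,
whereas $|u(c)|^2\ge8$ by~\eqref{eq.mod3}. For $m=5$, Lemma~\ref{lem.proj}(1)
gives $2=|v(c)|^2\ge\frac54+\frac54$. So there is no such curve, and $h$ is very
ample by Lemma~\ref{lem.Hodge}(3).
\end{proof}

\section{Pencils with a half-fiber of type $\tA_{m-1}$}\label{S.cycles}

Let $\Gamma$ be the graph of all lines on $(S,h)$. We call $\Gamma$
\emph{excessive} if $|\Gamma|\ge11$, or if $|\Gamma|=10$ and $\gcd(n,15)=3$. This
section is devoted to the following statement.

\begin{proposition}\label{prop.excess}
If $n\ge9$, then $\Gamma$ is not excessive.
\end{proposition}

An excessive graph is not vertical for any pencil, by
Proposition~\ref{prop.vertical}, so it contains a half-fiber by
Lemma~\ref{lem.odd}. We therefore work in the following setting. We fix a
shortest half-fiber $C\subset\Gamma$, of class $f$ and length $m=h\cdot f$, and
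assume that there are $k\ge1$ horizontal lines. Let $W$ be the graph of the
vertical lines outside~$C$, so that
\[
|\Gamma|=m+k+|W|.
\]
Except in Lemma~\ref{lem.triangle}, we assume that $n\ge9$ and that $\Gamma$ is
excessive.

\subsection{Preliminaries}
A simple fiber has degree at least~$6$, so all induced cycles of length at
most~$5$ in $\Gamma$ are odd. Hence, $\Gamma$ has girth $5$ if $m=5$, and girth
at least $6$ if $m\ge6$.

Each horizontal line $\ell$ has $\ell\cdot f=1$. For $m=3$ (and any $n\ge5$) and
for $m=4$, this follows from Lemma~\ref{lem.Hodge}(1). Let $m\ge5$, and suppose
that $\ell$ has several neighbors in~$C$. They cut $C$ into arcs of length at
least~$3$. Together with~$\ell$, these arcs form induced cycles shorter than~$C$.
One of these cycles is odd, a contradiction.

The \emph{distance} $j$ between two horizontal lines is the distance in $C$
between their neighbors in~$C$. Let $s=s(\ell)$ be the component of $v(\ell)$
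orthogonal to $v(C)$. By Lemma~\ref{lem.proj}(1),
\begin{equation}\label{eq.s}
|s|^2=2-\frac m4,\qquad \la s,v(r)\ra=\pm\,\ell\cdot r\quad(r\in W).
\end{equation}
In particular, $m\le8$.

The components of $C$ span $A_{m-1}\subset E$. Let $K$ be its orthogonal
complement. For $m=3,4,5,6$, it is $E_6$, $D_5$, $A_4$, $A_2+A_1$, respectively.
For $m=7$ it has rank~$2$ and determinant~$7$, and for $m=8$ it has rank~$1$. The
lines of $W$ are roots in $K$ with nonpositive pairwise products.

Let $y=y(\ell)\in K^\vee$ be the projection of $u(\ell)$. By \eqref{eq.u}, the
projection of $u(\ell)$ to $A_{m-1}$ is the Weyl vector of the components
disjoint from~$\ell$. Therefore,
\begin{equation}\label{eq.y}
|y|^2=\kappa_m-2n,\qquad \la y,r\ra=1-m\,(\ell\cdot r)\in\{1,1-m\}\quad(r\in W),
\end{equation}
where $\kappa_m:=2m(m+1)-m(m^2-1)/12$, that is,
\[
\kappa_3,\dots,\kappa_8=22,\ 35,\ 50,\ \tfrac{133}2,\ 84,\ 102.
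\]
For two horizontal lines $\ell,\ell'$ at distance~$j$, the vector
$\delta:=(y-y')/m\in K^\vee$ is the projection of $\ell-\ell'$. Since $|y|=|y'|$,
we obtain
\begin{equation}\label{eq.delta}
|\delta|^2=4+2\,\ell\cdot\ell'-\frac{j(m-j)}m,\qquad
y-\frac m2\,\delta\perp\delta.
\end{equation}

\subsection{Type $\tA_2$}
The next lemma holds for all $n\ge5$.

\begin{lemma}\label{lem.triangle}
Let $m=3$ and $k\ge1$. Then $|W|\le6$. If $W\supset\tA_5$, then $|y|^2\ge10$.
\end{lemma}

\begin{proof}
Here $|s|^2=\frac54$. A hexagon in $W$ is a simple fiber, so $\ell$ meets two of
its vertices. By Lemma~\ref{lem.proj}(3), these are adjacent, and the projection
of $s$ has norm~$\frac56$. As $\frac56+\frac12>\frac54$, the line $\ell$ meets no
other vertex of~$W$. The products of $y$ with a basis of this $A_5$ are
$1,1,1,1,-2$, so the projection of $y$ has norm~$10$.

If $|W|\ge7$, then $W=\tA_5+A_1$ or $\tA_2+2A_2$ by
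Proposition~\ref{prop.vertical}. In the first case $|y|^2=10+\frac12$, contrary
to~\eqref{eq.y}. In the second case, the component of $v(\ell)$ orthogonal to
both triangles has norm~$\frac12$. It is orthogonal to $2A_2$, because
$\frac12<\frac23$. Hence, $\dim V\ge3+3+4+1=11$, which is impossible.
\end{proof}

Now let $n\ge9$. Then $k=1$ by Lemma~\ref{lem.Hodge}(2), and $n\le11$
by~\eqref{eq.y}. So an excessive graph has $n=9$, $|W|=6$, and $|y|^2=4$. At most
one component of $W$ is affine, and it is $\tA_2$, $\tA_5$, or $\tD_4$. The root
subsystems of $E_6$ of ranks $6$ and $5$ leave the possibilities
\[
W=E_6,\quad A_5+A_1,\quad 3A_2,\quad \tA_2+A_2+A_1,\quad \tA_5.
\]
In the first case, $\ell$ is disjoint from $W$, as $\frac43>\frac54$; then $y$ is
the Weyl vector of~$E_6$, of norm~$78$. The next three cases
contradict~\eqref{eq.mod3}, and the last one contradicts
Lemma~\ref{lem.triangle}.

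\subsection{Type $\tA_3$}
The vector $y\in D_5^\vee$ has odd integral norm $35-2n$. Hence, $y\in\Z^5$, and
the number $p$ of its odd coordinates is odd. After a change of signs, these
coordinates are $\equiv1\bmod4$. By \eqref{eq.y}, each root in $W$ has the form
\[
e_a\pm e_b\ \ (\text{$y_a$ odd, $y_b\equiv0\bmod4$})\quad\text{or}\quad
-e_a\pm e_b\ \ (\text{$y_a$ odd, $y_b\equiv2\bmod4$}).
\]
Recall that these roots have nonpositive products. If $p=5$, then $W$ is empty.
If $p=3$, each of the four terms $\pm e_b$ occurs in at most one root. If $p=1$,
each of the two terms $\pm e_a$ occurs in at most two roots, and two such roots
have the same~$b$. Thus, $|W|\le4$ and $k\ge2$.

By \eqref{eq.delta}, we have $|\delta|^2\ge3$ and $|y|^2\ge12$, so $n\le11$. For
$n=10$ or $11$, Lemma~\ref{lem.Hodge}(2) gives $k\le2$, and $\Gamma$ is not
excessive. Hence, $n=9$, $k\le3$, $|W|\ge3$, and $|y|^2=17$. Then $p=1$, and both
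residues $0$ and $2$ modulo~$4$ occur among the coordinates. So we can assume
that $y=(-3,2,2,0,0)$. The product $\la y,r\ra=5$ is not allowed, so up to
symmetry
\[
W=\{e_1+e_4,\ -e_1-e_2,\ e_1-e_4\}.
\]
Thus, $W=A_3$, and $\ell$ meets exactly its two ends. The projection of $y$ to
the span of $W$ has norm~$13$. This description applies to every horizontal line,
so all these projections are equal, and the remaining components have norm~$4$.
Then $|4\delta|^2\le16$, contrary to $|\delta|^2\ge3$.

\subsection{Longer cycles}\label{s.long}
From now on, $m\ge5$. Then $W$ is a union of Dynkin diagrams. Indeed, a complete
simple fiber has rank greater than $\rank K=9-m$, and a second half-fiber in
$\Gamma$ would give $|v(\ell)|^2\ge2m/4>2$.

Call two horizontal lines \emph{parallel} if $s'=\pm s$. By \eqref{eq.s},
parallel lines have the same neighbors in~$W$, so that $W\perp\delta$. For any
two horizontal lines,
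\[
\ell\cdot\ell'=\Bigl|\frac{m-2j}4\pm\la s,s'\ra\Bigr|,\qquad
|\la s,s'\ra|\le\frac{8-m}4,
\]
with equality exactly for parallel lines. This has two consequences.
\begin{enumerate}
\item[(P1)] If $\ell\cdot\ell'=0$, then $j\ge m-4$, and $j=m-4$ if and only if
the lines are parallel.
\item[(P2)] If $\ell\cdot\ell'=1$, then $j\le2$. The two lines lie on a cycle of
length $j+3$, so $m=5$ and $j=2$.
\end{enumerate}

\subsection{Type $\tA_4$}
The Weyl vector of $A_4$ lies in $A_4$, so $y\in K=A_4\subset\Z^5$.

We claim that $5\mid n$ if $|W|\ge3$. In this case $W$ contains $A_3$ or
$A_2+A_1$. By \eqref{eq.y}, the coordinates of $y$ modulo~$5$ form two runs of
consecutive residues, of lengths $4,1$ or $3,2$. Given the first run, only one
position of the second makes the sum zero, namely the complementary one. So all
five residues occur, and $50-2n=|y|^2\equiv0\bmod5$.

If $W=A_4$, no horizontal line meets $W$, as $\frac45>\frac34=|s|^2$. Then $y$ is
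determined by \eqref{eq.y}, and $k=1$. Together with the claim, this shows that
an excessive graph has $k\ge3$.

By (P1) and (P2), the horizontal lines meet distinct vertices of~$C$, and lines
at distance~$1$ are disjoint and parallel. If there were four horizontal lines,
they would all be parallel, and the three pairs at distance~$2$ would intersect
by (P1). The sum $D$ of $C$ and these four lines would have $D^2=6$ and
$h\cdot D=9$, whence $12n\le81$ by the Hodge index theorem. Therefore, $k=3$ and
$|W|\ge2$.

Two of the horizontal lines, $\ell$ and $\ell'$, meet adjacent vertices $a_1,a_2$
of $C=\{a_0,\dots,a_4\}$. With $a_0,\dots,a_3$, they form a diagram $\tD_5$,
which is a simple fiber of another pencil. Hence, $\ell-\ell'+a_0+a_3\in2L$ and
$\delta\in2K^\vee$. The vector $\frac12\delta$ has norm $\frac45$, so
$\frac52\delta=\pm(4,-1,-1,-1,-1)$ up to a permutation. By \eqref{eq.delta},
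\[
y=\tfrac52\delta+z,\qquad z\in K\cap\delta^\perp=A_3,\qquad |z|^2=30-2n.
\]
Moreover, $W\subset A_3$, and $\la z,r\ra\in\{1,-4\}$ for $r\in W$.

Suppose that $W=A_3$. As the girth is $5$, the line $\ell$ meets at most one
vertex of~$W$. It is not the middle one, whose fundamental weight has norm
$1>\frac34$. Then $|z|^2=5$ or $\frac{35}4$, neither of which is an even integer.

Thus, $|W|=2$, $|\Gamma|=10$, and $n=9$ or $12$. Up to sign and order,
$z=(3,-1,-1,-1)$ or $(2,0,-1,-1)$. The roots with $\la z,r\ra\in\{1,-4\}$ are
$e_b-e_1$, $b=2,3,4$, in the first case, and $e_2-e_3$, $e_2-e_4$ in the second.
In both cases they have positive products, so $|W|\le1$, a contradiction.

\subsection{Type $\tA_5$}
Now $|s|^2=\frac12$. By Lemma~\ref{lem.proj}(2), a horizontal line meets at most
one vertex of $W$, and this vertex is isolated in~$W$. So the projection of $y$
to a component $A_2$ of $W$ has norm~$2$. Its projection to a component $A_1$ has
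norm $\frac{25}2$ or $\frac12$, according as $\ell$ meets it or not. All
distances are at least~$2$, and $k+|W|\ge4$. There are four cases.

If $k=1$, then $W=A_2+A_1$ and $|y|^2=\frac52$ or $\frac{29}2$. Hence, $n=32$
or~$26$.

If $k=2$ and $j=2$, the lines are parallel, so $W\perp\delta$ and $|W|=2$. As
$|3\delta|^2=24$, we get $|y|^2=26$, $25$, or $37$. This contradicts
\eqref{eq.y}, which requires a half-integer.

If $k=2$ and $j=3$, then $|\delta|^2=\frac52$. Hence,
$\delta=\alpha+\frac12\beta$ for some roots $\alpha\in A_2$, $\beta\in A_1$, and
no root of $K$ is orthogonal to~$\delta$. So each vertex of $W$ meets exactly one
of the two lines. It follows that $W$ consists of two isolated vertices
$r_1\in A_2$ and $r_2\in A_1$, and we can assume that $\ell$ meets $r_1$ and
$\ell'$ meets~$r_2$. Then $\la\alpha,r_1\ra=-1$ and $\beta=r_2$. The products of
$y$ with $r_1,r_2,\delta$ are $-5,1,\frac{15}2$, so $\la y,\alpha\ra=7$. Thus,
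$|y|^2=26+\frac12$ and $n=20$.

If $k=3$, all distances are~$2$. Then $W$ is orthogonal to the differences of the
three vectors~$y$, so $|W|=1$. The projections of these vectors to the plane
$W^\perp$ have equal norms and form an equilateral triangle with squared
side~$96$. Hence, $|y|^2=32+\frac12$ or $32+\frac{25}2$, and $n=17$ or~$11$.

In all cases, $|\Gamma|=10$ and $3\nmid n$, so $\Gamma$ is not excessive.

\subsection{Types $\tA_6$ and $\tA_7$}
Since $|s|^2<\frac12$, no horizontal line meets~$W$. The lattice $K$ has at most
one pair of roots, so $|W|\le1$. By (P1), we have $k\le2$, and two horizontal
lines are parallel and at distance $m-4$.

If $m=7$, then $k=2$ and $|W|=1$. By \eqref{eq.delta}, $|y|^2=28+\frac12$,
contrary to \eqref{eq.y}. If $m=8$, then $W$ is empty, as otherwise
$|y|^2=\frac12$. Hence, $k=2$, $|\Gamma|=10$, $|y|^2=32$, and $n=35$. This graph
is not excessive, and Proposition~\ref{prop.excess} is proved. \qed

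\section{Surfaces of degree $10$, $12$, and $14$}\label{S.small}

\subsection{Fano polarizations}\label{s.Fano}
Up to isometry, there is a unique vector $h_0\in L$ with $h_0^2=10$ and
$\phi(h_0)=3$; see \cite{CD} or \cite[\S1.1]{MO}. In the standard model,
\[
L=\Bigl\{x\in\Z^{10}\Bigm|\deg x:=\tfrac13\sum x_i\in\Z\Bigr\},\qquad
x\cdot x'=\deg x\,\deg x'-\sum x_ix_i',
\]
and $h_0=(3,\dots,3)$, so that $h_0\cdot x=\deg x$. We identify a set of indices
with its characteristic vector. The complement $f_i$ of $\{i\}$ is isotropic of
degree~$3$, and $f_i\cdot x=x_i$. A class modulo $2L$ is determined by the set of
its odd coordinates.

A root $x$ of degree $d$ satisfies $\sum x_i(x_i-1)=(d-1)(d-2)$. Hence, the roots
of degree $1$ and $2$ are the sets of size $3$ and~$6$. The roots of degree $0$
have exactly two nonzero coordinates, $1$ and~$-1$. Two triples $P,P'$ have
product $1-|P\cap P'|$. The complements of two quadruples $P,P'$ have product
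$2-|P\cap P'|$.

\subsection{Twelve lines}

\begin{example}[degrees $10$ and $12$]\label{ex.tetra}
Take as indices the four vertices and six edges of a tetrahedron. For each even
permutation $(i,j,k,l)$ of the vertices, let $r_{ij}:=\{j,ik,jk\}$. Two of these
twelve triples share at most one index, and $r_{ij}$ is disjoint exactly from
$r_{ik}$, $r_{il}$, and $r_{ji}$. So their graph is the truncated tetrahedron,
which also occurs in Kond\=o's graph of type VII~\cite{Ko}. The triangle
$r_{ij}+r_{ik}+r_{il}$ equals~$f_i$. The sum of the opposite hexagon is
isotropic, orthogonal to $f_i$, and of degree~$6$, so it equals $2f_i$.

The following roots form a diagram $A_9$ in~$M$:
\[
r_{13},\ r_{12},\ r_{21},\ r_{23},\ r_{32},\ r_{34},\ r_{43},\ r_{41}+e,\
r_{42}-r_{41}-e-e'.
\]
View $r_{ij}$ as the half of the edge $ij$ adjacent to~$i$. The reductions of the
roots of this $A_9$ are the sums along the paths in a spanning tree of the
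subdivided tetrahedron. The hexagons lie in $2L$, so such a sum depends only on
the ends of the path. Hence, the reductions are the sums along the shortest
paths, which have length at most~$4$. In particular, all $r_{ij}$ lie
in~$\Delta$.

A path of odd length gives a set of odd size. A path of length $2$ gives a set of
size~$6$. So does a shortest path of length~$4$, since its three non-consecutive
pairs of triples meet in three distinct indices. Thus, $\Delta$ has no roots of
degree~$0$. By Lemma~\ref{lem.real}, there is a surface on which $h_0$ is very
ample and the $r_{ij}$ are twelve lines.

On the same surface, consider the nef class $h_1:=\sum r_{ij}=f_1+f_2+f_3+f_4$.
We have $h_1^2=12$ and $h_1\cdot r_{ij}=1$. A nonzero isotropic class is
orthogonal to at most one $f_i$, so $\phi(h_1)\ge3$. A $(-2)$-curve orthogonal to
$h_1$ would be disjoint from all $r_{ij}$, and hence have even product with all
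of~$\Delta$. This is impossible, as each root of $A_9$ has odd product with some
other root. So $h_1$ is very ample, with twelve lines in degree~$12$.

For $t\ge0$, the class $h_1+tf_1$ is very ample, has $n=6+3t$, and retains a
triangle and a hexagon of lines.
\end{example}

\begin{example}[degree $14$]\label{ex.Kummer}
Let $X$ be the Kummer surface of a product of two elliptic curves. Let $S$ be its
classical quotient by the free involution $(z,z')\mapsto(-z+a,z'+b)$, where $a,b$
have order~$2$ (cf.~\cite{MP}). The two projections define pencils $f,f'$ with
$f\cdot f'=1$. The sixteen exceptional curves give eight disjoint $(-2)$-curves
on~$S$, and these are the only curves vertical for both pencils. Each pencil has
two fibers $\tD_4$ containing these eight curves. Their central components are
$c_1,c_2$ for $f$ and $c_1',c_2'$ for~$f'$; they are pairwise disjoint, and
$c_i\cdot f'=c_i'\cdot f=1$.

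The class $h:=f+3f'+c_1+c_2$ has degree~$1$ on these twelve curves and positive
degree on all others. Since $h^2=14$ and $h\cdot f=3$, it is very ample by
Lemma~\ref{lem.Hodge}(3). For $t\ge0$, the class $h+tf$ is very ample, has
$n=7+3t$, and retains ten lines.
\end{example}

\subsection{Thirty conics}
The next configuration is that of \cite[\S2.2]{MO}. We include a lattice
construction in order to verify that the model is smooth.

\begin{example}\label{ex.30}
Take as indices the ten splittings of $\{1,\dots,6\}$ into two triples. A
\emph{duad} is a pair in $\{1,\dots,6\}$, and a \emph{syntheme} is a partition
into three duads. Assign to a duad the six splittings that separate it. Assign to
a syntheme the six splittings that do not separate all three of its duads. We
obtain thirty roots of degree~$2$. Two duads have product~$1$ if they overlap,
two synthemes have product~$1$ if they share no duad, and a duad has product~$2$
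with each syntheme containing it. All other products of distinct roots vanish.

If two of the roots have product~$1$, their sum modulo $2L$ is a third one of the
same kind. For duads $ij,jk$ it is $ik$, and for two synthemes it consists of the
long diagonals of the hexagon that they form. The sequences
\[
12,\ 23,\ 34,\ 45,\ 56\quad\text{and}\quad
12|35|46,\ 14|25|36,\ 16|24|35,\ 13|25|46,\ 14|26|35
\]
are two diagrams $A_5$, joined only by a double edge between their first terms.
Adding $e$ and $-e'$ to these two terms gives $2A_5\subset M$. Its thirty pairs
of roots reduce to our thirty classes; they remain distinct, as their products
modulo~$2$ with the other roots differ. So $\Delta$ has no roots of degree $0$
or~$1$. By Lemma~\ref{lem.real}, there is a surface of degree $10$ without lines
on which the thirty roots are effective. They are therefore irreducible conics.
\end{example}

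\section{Pencils with curves of degree $d>1$}\label{S.d}

\subsection{Reduction to three pencils}

\begin{lemma}\label{lem.three}
Let $n>90d^2$, and let $(S,h)$ contain $N\ge11$ smooth rational curves of
degree~$d$. Then they are vertical for a pencil of one of the following kinds:
\begin{enumerate}
\item[(a)] six simple fibers $\I_2$, with $m=d$ and $N=12$;
\item[(b)] four simple fibers $\I_3$, with $2m=3d$ and $N=12$;
\item[(c)] two simple fibers $\I_4$ and two fibers $\I_2$, with $m=2d$ and
$T=2A_3+2A_1$. Either both fibers $\I_2$ are double and $N=12$, or one is double
and $N=11$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two of the curves had product at least~$3$, the Hodge index theorem would give
$n\le d^2$. Two curves with product~$2$ define a pencil with $m\le2d$, and a
half-fiber as in Lemma~\ref{lem.odd} defines one with $m\le9d$. In these cases
all curves are vertical by Lemma~\ref{lem.Hodge}(1), and otherwise they are
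vertical by Lemma~\ref{lem.odd}.

There are at least three complete fibers, so $2m/d\in\{2,3,4\}$ by
Lemma~\ref{lem.two}. Compare $N$ with the total Euler number~$12$. All singular
fibers are complete and of type $\I_p$, except that, for $N=11$, there is one
fiber whose Euler number exceeds the number of our curves in it by one. This
fiber cannot have Euler number $p=2m/d$. Otherwise it would contain $p-1$ of our
curves and be of type~$\I_p$, and its last component would have degree $d$ or
nonpositive degree. (An additive fiber would be complete, with Euler number
$p+1$.)

If $2m/d=2$ or $3$, the other singular fibers are $\I_2$ or $\I_3$, respectively,
so the exceptional one would have exactly this Euler number. This gives (a)
and~(b). If $2m/d=4$, the other singular fibers are simple $\I_4$ or double
$\I_2$. So the exceptional one is a simple $\I_2$ with degrees $d,3d$. There are
at most three fibers~$\I_2$, and $3A_3\not\subset E$, which gives~(c).
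\end{proof}

\subsection{Even sets of four curves}
Consider a pencil obtained from $J$ as in (E3). Let $T'\subset E$ be the span of
all vertical curves. Restriction to the generic fiber identifies $E/T'$ with
$\MW(J)$. Let $B$ be the sum of four disjoint curves that lie in simple fibers
and belong to a basis of~$T'$. Assume that the class of $B$ in $E$ is divisible
by~$2$. Then $\frac12B$ defines a section $Q\in\MW(J)$ of order~$2$.

\begin{lemma}\label{lem.even}
Let $\epsilon_i=0$ if $F_i$ is smooth and $\xi_i=Q(t_i)$, and $\epsilon_i=1$
otherwise. Then $g\cdot B\equiv\epsilon_1+\epsilon_2\bmod2$ for every $g\in L$
with $g\cdot f=1$.
\end{lemma}

\begin{proof}
The kernel of $\Pic(S)\to L$ is generated by $F_1-F_2$. So
$B+\eta_1F_1+\eta_2F_2$ is divisible by~$2$ in $\Pic(S)$ for some
$\eta_i\in\{0,1\}$, and it suffices to show that $\eta_i=\epsilon_i$. Take a
double cover branched along this divisor. On a smooth fiber~$F$, it is given by
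the nontrivial character $\chi\colon\pi_1(F)\to\{\pm1\}$ that is the Weil pairing
with~$Q$.

Let $Z$ be the preimage of a small disk around $t_i$, with coordinate~$t$. If
$\eta_i=0$, then $\chi$ extends to $\pi_1(Z)$. Conversely, assume that $\chi$
extends. Then, over $Z\setminus F_i$, our cover agrees with an unramified cover
of~$Z$ up to a twist by $\sqrt t$. Since $t$ vanishes to order~$2$ along $F_i$,
we get $\eta_i=0$.

If $F_i$ is singular, then $\pi_1(Z)=\Z$. Its only character of order~$2$ is that
of $\sqrt t$, which is trivial on~$F$; so $\chi$ does not extend. If $F_i$ is
smooth, then $\pi_1(Z)$ is the overlattice of $\pi_1(F)$ generated by a lift
of~$\xi_i$. So $\chi$ extends if and only if the Weil pairing of $Q(t_i)$ and
$\xi_i$ is trivial, that is, $\xi_i=Q(t_i)$.
\end{proof}

\subsection{Type $\tA_1$ pencils}
Any set of orthogonal roots in $E$ extends to an orthogonal frame
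$r_1,\dots,r_8$ of roots. In terms of this frame,
\[
E=\Bigl\{\tfrac12\sum x_ir_i\Bigm|x\in\Z^8,\ x\bmod2\in\mathcal H\Bigr\},
\]
where $\mathcal H$ is the extended Hamming code. It is self-dual and has weights
$0,4,8$.

\begin{proposition}\label{prop.A1}
Let $d\ge3$ and $n>d^2$.
\begin{enumerate}
\item Case {\rm(a)} occurs in degree $2n$ if and only if $-n$ is a sum of two
squares modulo~$d$.
\item Let $-n$ be a sum of three squares modulo~$d$. Then, in degree~$2n$, there
is a surface with at least ten smooth rational curves of degree~$d$, and a
surface with at least twelve rational curves of degree~$d$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), take one component from each reducible fiber for $r_1,\dots,r_6$.
By \eqref{eq.w}, the coordinates $x_1,\dots,x_6$ of $w$ are divisible by~$d$, and
$-n\equiv\frac14\sum x_i^2\bmod d$. For odd $d$, this is a sum of two squares
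modulo~$d$. For even~$d$, the word $x\bmod2$ has weight at most~$2$, so all $x_i$
are even. Then $-n\equiv(x_7/2)^2+(x_8/2)^2$ modulo $\gcd(d,d^2/4)$. This
suffices: the modulus is $d$ if $4\mid d$; otherwise it is the odd number $d/2$,
and there is no condition modulo~$2$.

For the existence, take $J$ with six fibers $\I_2$. Choose two smooth fibers, and
let $\xi_1,\xi_2$ be the values of one section of order~$2$. Then
$\epsilon_1=\epsilon_2$ for every $B$ in Lemma~\ref{lem.even}. So the word
$(g\cdot r_i)_{i\le6}\bmod2$ is orthogonal to all words of $\mathcal H$ supported
in $\{1,\dots,6\}$. By self-duality, it extends to a word of~$\mathcal H$. After
adding to $g$ a vector of $f^\perp$, we can thus assume that $g\cdot r_i=0$ for
$i\le6$. Let $m=d$, and let $w$ have coordinates
\[
(d,\,d,\,d,\,d,\,d,\,d+2a,\,d+2b,\,d+2c),\qquad a,b,c\in\Z.
\]
Then $\frac12|w|^2\equiv a^2+b^2+c^2\bmod d$. The resulting classes $h$ have
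degree $d$ on the components of five fibers and degrees $d\pm2a$ on those of the
sixth. If $|a|<d/2$, they are very ample by Lemma~\ref{lem.Hodge}(3). The choice
$a=0$ proves~(1).

In (2), we can arrange that $|a|<d/2$ unless $a\equiv b\equiv c\equiv d/2\bmod d$.
In that case $-n\equiv(d/2)^2\bmod d$, and (1) applies. For the last assertion,
take $J$ with fibers $5\I_2+2\I_1$, and make the two fibers $\I_1$ double. Again
$\epsilon_1=\epsilon_2$, and the same vector $w$ works, now with no restriction
on~$a$. The two half-fibers are further rational curves of degree~$d$.
\end{proof}

\subsection{Type $\tA_2$ and $\tA_3$ pencils}

\begin{proposition}\label{prop.A23}
In cases {\rm(b)} and {\rm(c)}, the integer $-n$ is a sum of two squares
modulo~$d$. For $d=2$ and $n>16$, case {\rm(b)} occurs if and only if
$n\equiv2\bmod3$. Case {\rm(c)} occurs with $N=12$ if and only if
$n\equiv2\bmod4$, and with $N=11$ if and only if $n$ is even. For each odd
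$n>16$, there is a surface with at least ten conics.
\end{proposition}

\begin{proof}
By \eqref{eq.rho}, the vector $2w/d$ is $2\rho-3\lambda$ or $2\rho-4\lambda$, so
it lies in~$T$. Hence, $d$ divides $|w|^2$. It also divides $2m$, so $d\mid2n$
by~\eqref{eq.w}. Both $0$ and, for even~$d$, the residue $d/2$ are sums of two
squares modulo~$d$, because each power of $2$ is a sum of two squares.

Let $d=2$. In case (b), congruence \eqref{eq.congr} reads $n\equiv2\bmod3$.
Conversely, on any pencil with four simple fibers $\I_3$, the vector
$w=2\rho-3\lambda\in T$ gives twelve conics for all such~$n$.

Now let $m=4$, and consider a pencil with two simple fibers $\I_4$ and two fibers
$\I_2$, at least one of them double. Choose bases $r_1,r_2,r_3$ and
$r_1',r_2',r_3'$ among the components of the fibers~$\I_4$. Choose a component
$b$ of a double fiber $\I_2$ and a component $b'$ of the other one. Prescribe the
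degree $2t$, $t\in\{1,2\}$, on $b'$ and the degree~$2$ on the other seven curves.
With $\rho,\lambda$ defined by this basis,
\[
w=2\rho+(t-1)b'-4\lambda\in2A_3+2A_1,\qquad
-n\equiv\tfrac12|w|^2\equiv21+t^2+8|\lambda|^2\bmod4.
\]
The summands $A_1$ do not contribute to $8|\lambda|^2\bmod4$. The first summand
$A_3$ contributes $2\la\lambda,r_1+r_3\ra$, and similarly for the second. Thus,
\[
-n\equiv1+t^2+2\,(g\cdot B)\bmod4,\qquad B:=r_1+r_3+r_1'+r_3'.
\]
The vector $\frac12B$ lies in $E$. Its class $Q$ is the only nonzero element of
$2\MW(J)$, where $\MW(J)\cong\Z/4\oplus\Z/2$; see~\cite{OS}.

If both fibers $\I_2$ are double, then $g\cdot B$ is even by
Lemma~\ref{lem.even}. So $t=1$ gives twelve conics exactly for $n\equiv2\bmod4$.
If the second half-fiber is smooth, the choice of $\xi_2$ realizes both parities
of $g\cdot B$. Then $t=1$ gives eleven conics exactly for the even~$n$, and $t=2$
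gives ten conics for all odd~$n$. All these classes are very ample by
Lemma~\ref{lem.Hodge}(3).
\end{proof}

\section{Proofs of the main results}\label{S.proof}

\subsection{Proof of Theorem~\ref{th.lines}}\label{proof.lines}
The lower bounds are given by Examples~\ref{ex.tetra} and~\ref{ex.Kummer} and by
Proposition~\ref{prop.ten}. For $n\ge9$, the upper bound is
Proposition~\ref{prop.excess}.

Let $n\le8$, and assume that $S$ contains a line. By (E1), there is a pencil with
$m=3$. By Lemma~\ref{lem.Hodge}, any such pencil has $k\le9/(n-3)$ horizontal
lines. For $n=7$, Proposition~\ref{prop.vertical} bounds the total by $10+2$, and
for $n=6$ by $9+3$.

For $n=5$ or $8$, ten vertical lines would include a triangle, and then $k=0$ by
Lemma~\ref{lem.triangle}. So the total is at most $\max\{10,9+k\}$. For $n=8$,
this is~$10$. For $n=5$, use the ten pencils $f_i$ of \S\ref{s.Fano}. Each line
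is horizontal for exactly three of them, and each of them has $k\le4$. As
$3\nmid40$, one of them has $k\le3$, and there are at most twelve lines. \qed

\subsection{Proof of Theorem~\ref{th.conics}}\label{proof.conics}
Let $N$ be the number of conics. For $n=5$, the conics correspond to quadruples
of indices, no two of which share a triple; see \S\ref{s.Fano}. Hence,
$N\le\binom{10}3/4=30$, and Example~\ref{ex.30} attains this bound.

For $n\ge6$, we use the method of Delsarte, Goethals, and Seidel~\cite{DGS}. Let
$\varepsilon:=2/n\le\frac13$. Project the conics to $h^\perp\otimes\R$ and
reverse the sign of the form. We get vectors in $\R^9$ with Gram matrix
$G_{cc'}=\varepsilon-c\cdot c'$. The polynomial
\begin{align*}
P(t)&:=(t-\varepsilon)(t-\varepsilon+1)(t-\varepsilon+2)\\
&=t^3+3(1-\varepsilon)t^2+(2-6\varepsilon+3\varepsilon^2)t
 -\varepsilon(1-\varepsilon)(2-\varepsilon)
\end{align*}
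takes the value $24$ on the diagonal entries and is nonpositive on the others.
Its coefficients at $t$, $t^2$, $t^3$ are positive. The matrices $(G_{cc'})$ and
$(G_{cc'}^3)$ are positive semidefinite, so the sums of their entries are
nonnegative. Since $\rank G\le9$, we also have
$\sum G_{cc'}^2\ge N^2(2+\varepsilon)^2/9$. Therefore,
\[
24N\ge\sum_{c,c'}P(G_{cc'})\ge
\tfrac23N^2(2-3\varepsilon+3\varepsilon^2-2\varepsilon^3)\ge\tfrac{68}{81}N^2,
\]
and $N\le28$. \qed

\subsection{Proof of Theorem~\ref{th.d} and Corollary~\ref{cor.sing}}\label{proof.d}
By Lemma~\ref{lem.three}, more than ten curves occur only in cases (a), (b),
and~(c). For $d=2$, case (a) is excluded by $m\ge3$, and
Proposition~\ref{prop.A23} gives the first part of the theorem. For $d\ge3$,
Propositions~\ref{prop.A1} and~\ref{prop.A23} show that, in all three cases, $-n$
is a sum of two squares modulo~$d$. The surfaces with twelve and with ten curves
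are provided by Proposition~\ref{prop.A1}.

The upper bound in the corollary is \cite[Theorem~1.1]{RS12}. For even $d\ge6$,
it is attained by \cite[Proposition~1.2]{RS12}. If $d$ is odd or $d=4$, every
residue modulo $d$ is a sum of three squares, and Proposition~\ref{prop.A1}(2)
applies. \qed

\end{document}
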